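\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lay}{\mathbin{\blacktriangleright}}
\newcommand{\gimp}{\mathbin{{-}\mkern-5mu{\blacktriangleright}}}
\newcommand{\limp}{\mathbin{{\blacktriangleright}\mkern-5mu{-}}}
\newcommand{\comp}{\mathbin{@_{\mathcal{E}}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\real}[1]{\lfloor #1 \rfloor}

\begin{document}

\title[Completeness of ILGL by a finite construction]
{Intuitionistic Layered Graph Logic:\\ Completeness by a Finite Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

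\begin{abstract}
Intuitionistic layered graph logic (ILGL) is a bunched logic whose
multiplicative conjunction describes the splitting of a directed graph into
layers. Docherty and Pym proved that a labelled tableaux system for ILGL is
sound and complete for its semantics on graphs. Their proof uses a fair
strategy and an oracle to saturate a branch in infinitely many steps. We give a
short, self-contained proof, for the same system and the same models, that
replaces this construction by the maximization of a bounded integer. The
countermodel is finite: an unprovable formula with $n$ subformulae fails on a
graph with at most $3^n+2\cdot 27^n$ vertices. Decidability follows at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many systems are organized in layers, as when a service runs over a network. If
the system is drawn as a directed graph, one part lies over another when certain
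designated edges run from the first to the second and none run back. Collinson,
McDonald and Pym \cite{CMP14} described this situation by a logic in the bunched
style of BI \cite{OP99}, with a conjunction $\varphi\lay\psi$ saying that a
layer satisfying $\varphi$ lies over a layer satisfying $\psi$.

Docherty and Pym \cite{DP16,DP18} introduced the intuitionistic version, ILGL.
Their main theorem is that a formula has a closed labelled tableau if and only
if it is valid in all layered graph models. The proof of completeness
\cite[Section~3]{DP18} follows a method of \cite{Lar16,CG15}. It establishes
compactness for constraints, fixes an enumeration in which every labelled
formula recurs infinitely often, and shows that the finitely consistent branches
form an oracle. From these it builds an infinite chain of branches, proves that
the limit is maximal and satisfies fifteen Hintikka conditions, and reads a graph
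off the limit. Later work \cite{DP18b,Doc19} places tableaux for bunched logics
in a general framework based on coherent formulae. We know of no proof of the
theorem in the literature that is simpler than the original.

In this paper we prove the theorem without saturating any branch. Fix an
unprovable formula. The \emph{type} of a label is the set of signed subformulae
that a branch asserts of it. Types have bounded size, so any branch that cannot
be closed extends to one in which the types of its labels can grow no further.
Call such labels \emph{stable}. The extension may contain new labels that are
not stable, but this does no harm. We take one vertex for each type of a stable
label and one edge for each triple of types of stable labels $y,z,yz$, and order
these pieces by comparing types. The result is a countermodel.

Two lemmas of a few lines each, Lemmas~\ref{lem:live} and~\ref{lem:stable}, thus
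replace compactness, the fair strategy, the oracle and the limit. We never need
to transfer a closed tableau to a larger branch or to rename labels. A textbook
systematic proof search \cite{Smu68} could also dispense with the oracle, but it
would retain a schedule of rule applications and an infinite limit. Our model is
finite, so the same argument shows that validity is decidable. In \cite{DP18}
that result takes a further section, with an algebraic semantics, a
representation theorem and the finite embeddability property.

Several ingredients have precedents. The use of single vertices and single edges
as the worlds of a countermodel is due to Docherty and Pym, and our
Lemmas~\ref{lem:model} and~\ref{lem:truth} have counterparts in their paper.
Comparing worlds by their subformulae is the idea behind filtration
\cite{BRV01}, and behind the blocking conditions of terminating tableaux (e.g.,
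\cite{KSS11}). Assembling a model from finitely many small patterns is the idea
of N\'emeti's mosaic method (see \cite{MMR00}). Burns and Zach \cite{BZ18}
assemble modal countermodels from many maximally reduced unprovable
hypersequents, which is close in spirit to our use of many branches. We
abbreviate the rules by a variant of Smullyan's uniform notation \cite{Smu68}.
Our contribution is the observation that stable labels supply all the pieces of
a layered graph countermodel, with no prior model to filter and no search
procedure to analyse.

Section~\ref{sec:ilgl} recalls the models, the logic and the tableaux system.
Section~\ref{sec:main} proves soundness and completeness, using no outside
results. Section~\ref{sec:dec} deduces decidability, and
Section~\ref{sec:conc} discusses the scope of the method.

\section{Intuitionistic layered graph logic}\label{sec:ilgl}

The definitions in this section are those of \cite[Section~2]{DP18}, in a more
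compact notation.

\subsection{The Layered Graph Construction}

Let $\mathcal{G}$ be a directed graph and $\mathcal{E}$ a set of its edges. For
subgraphs $H$ and $K$, the composition $H\comp K$ is defined when $H$ and $K$
share no vertex, some edge of $\mathcal{E}$ leads from $H$ to $K$, and none
leads from $K$ to $H$. It then consists of $H$, $K$ and all edges of
$\mathcal{E}$ from $H$ to $K$. A set $X$ of subgraphs is \emph{admissible} if,
for all subgraphs $H,K$ of $\mathcal{G}$ with $H\comp K$ defined,
\[
 H\in X \text{ and } K\in X \quad\text{iff}\quad H\comp K\in X.
\]

\begin{defi}[Ordered scaffold]
An \emph{ordered scaffold} $(\mathcal{G},\mathcal{E},X,\pre)$ consists of
$\mathcal{G}$ and $\mathcal{E}$ as above, an admissible set $X$, and an
arbitrary preorder $\pre$ on $X$.
\end{defi}

\subsection{The logic ILGL}

Formulae are built from atoms $p$ and the constants $\top,\bot$ by the binary
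connectives $\wedge$, $\vee$, $\to$, $\lay$, $\gimp$ and $\limp$.

\begin{defi}[Layered graph model]\label{def:model}
A \emph{layered graph model} is an ordered scaffold with a valuation
$\mathcal{V}$ that assigns an upward-closed subset of $X$ to each atom. For
$H\in X$, put $H\vDash p$ iff $H\in\mathcal{V}(p)$, and evaluate
$\top,\bot,\wedge,\vee$ at $H$ as in classical logic. The other clauses are as
follows, where $K,L$ range over $X$ and, in the last three, over pairs with
$K\comp L$ defined:
\[
\begin{array}{lcl}
H\vDash\varphi\to\psi &\text{iff}&
 \text{for all } K\text{, if } H\pre K \text{ and } K\vDash\varphi
 \text{, then } K\vDash\psi;\\[2pt]
H\vDash\varphi\lay\psi &\text{iff}&
 \text{for some } K,L\text{, we have } K\comp L\pre H,\ K\vDash\varphi
 \text{ and } L\vDash\psi;\\[2pt]
H\vDash\varphi\gimp\psi &\text{iff}&
 \text{for all } K,L\text{, if } H\pre K \text{ and } L\vDash\varphi
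 \text{, then } K\comp L\vDash\psi;\\[2pt]
H\vDash\varphi\limp\psi &\text{iff}&
 \text{for all } K,L\text{, if } H\pre L \text{ and } K\vDash\varphi
 \text{, then } K\comp L\vDash\psi.
\end{array}
\]
A formula is \emph{valid} if it is satisfied by every $H\in X$ in every model.
\end{defi}

\begin{rem}
As printed in \cite{DP18}, the graph clauses for $\gimp$ and $\limp$ test
$\varphi$ on the factor that is compared with $H$. This is a misprint. The
tableau rules, the soundness proof for the Hilbert system and the relational
semantics of that paper all test $\varphi$ on the other factor, as we do. With
the printed clause, the provable formula $p\to(q\gimp(p\lay q))$ would fail on a
single edge, with the discrete order and with $p,q$ true only at its source.
\end{rem}

A \emph{signed formula} $\sigma$ is an expression $\T\varphi$ or $\F\varphi$,
and $\bar\sigma$ is the same formula with the other sign. We say that
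$\T\varphi$ \emph{holds} at $H$ if $H\vDash\varphi$, and that $\F\varphi$ holds
at $H$ otherwise. In any preorder, write
\[
 w\pre_\sigma x \quad\text{for}\quad
 \begin{cases}
  w\pre x & \text{if $\sigma$ has sign $\T$,}\\
  x\pre w & \text{if $\sigma$ has sign $\F$.}
 \end{cases}
\]
Thus $\pre_{\bar\sigma}$ is the converse of $\pre_\sigma$.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|cc|c|l|c}
\text{row}&\alpha&\alpha_1&\alpha_2&(x_1,x_2)&\text{side conditions}
 &\text{anchor } x_0\\ \hline
1&\T\,\varphi\wedge\psi&\T\varphi&\T\psi&(x,x)&\text{none}&\\
2&\F\,\varphi\vee\psi  &\F\varphi&\F\psi&(x,x)&\text{none}&\\
3&\F\,\varphi\to\psi   &\T\varphi&\F\psi&(y,y)&x\pre y&y\\
4&\T\,\varphi\lay\psi  &\T\varphi&\T\psi&(y,z)&yz\pre x&yz\\
5&\F\,\varphi\gimp\psi &\T\varphi&\F\psi&(z,yz)&x\pre y,\ \ yz\pre yz&y\\
6&\F\,\varphi\limp\psi &\T\varphi&\F\psi&(y,yz)&x\pre z,\ \ yz\pre yz&z
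\end{array}
\]
\caption{Uniform notation for ILGL}\label{fig:table}
\end{figure}

Every signed formula with a binary main connective is $\alpha$ or $\bar\alpha$
for one row of Figure~\ref{fig:table}. An \emph{$\alpha$-pair at $x$} is a pair
$(x_1,x_2)$ of the form shown in that row, for some $y,z$ satisfying the side
conditions. In a model, $x,y,z$ range over $X$, and $yz$ stands for $y\comp z$,
which must be defined if it occurs in the row. Definition~\ref{def:model} then
says, row by row, that
\begin{align}
\alpha\text{ holds at }x &\iff
 \text{some $\alpha$-pair at $x$ has $\alpha_i$ holding at $x_i$ for both $i$,}
 \label{eq:some}\\
\bar\alpha\text{ holds at }x &\iff
 \text{every $\alpha$-pair at $x$ has $\bar\alpha_i$ holding at $x_i$ for some $i$.}
 \label{eq:every}
\end{align}
In rows 3--6, the only condition involving $x$ is $x_0\pre_\alpha x$, where
$x_0$ is the \emph{anchor} listed in the last column.

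\subsection{Labelled tableaux}

\begin{defi}[Labels and branches]
A \emph{label} is one of the \emph{atomic labels} $c_0,c_1,\ldots$, or a word
$c_ic_j$ with $i\neq j$. A \emph{branch} $B=\langle\mathcal{F},\mathcal{C}\rangle$
consists of a finite set $\mathcal{F}$ of \emph{entries} $\sigma:x$ and a finite
set $\mathcal{C}$ of \emph{constraints} $x\pre y$, where $\sigma$ is a signed
formula and $x,y$ are labels. Its \emph{domain} $\D(B)$ consists of the labels
occurring in $\mathcal{C}$ and their letters, and must contain the label of
every entry. We say that $x\pre y$ \emph{in $B$} if this holds in the least
preorder on $\D(B)$ containing $\mathcal{C}$.
\end{defi}

Figure~\ref{fig:table} also defines $\alpha$-pairs in a branch $B$. There
$x,y,z$ range over $\D(B)$, and $yz$ is the concatenation, which must belong to
$\D(B)$ if it occurs in the row.

\begin{defi}[Tableaux]
The following rules replace a branch $B=\langle\mathcal{F},\mathcal{C}\rangle$
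by one or two \emph{children}.
\begin{itemize}
\item[$\langle\alpha\rangle$] If $\alpha:x$ is in $\mathcal{F}$, take for $y,z$
 distinct atomic labels outside $\D(B)$. The child is obtained by adding
 $\alpha_1:x_1$ and $\alpha_2:x_2$ to $\mathcal{F}$, and the side conditions to
 $\mathcal{C}$.
\item[$\langle\bar\alpha\rangle$] If $\bar\alpha:x$ is in $\mathcal{F}$ and
 $(x_1,x_2)$ is an $\alpha$-pair at $x$ in $B$, there are two children. One adds
 $\bar\alpha_1:x_1$ to $\mathcal{F}$, and the other adds $\bar\alpha_2:x_2$.
\end{itemize}
A \emph{tableau for $B$} is a list of branches obtained from the list $[B]$ by
finitely many such replacements. Any branch of a tableau for $B$ is an
\emph{extension} of $B$.
\end{defi}

Extension is reflexive and transitive, and it only adds entries and constraints.

\begin{defi}[Closed tableau]
A branch is \emph{closed} if it has an entry $\F\top:x$ or $\T\bot:x$, or
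entries $\T\varphi:x$ and $\F\varphi:y$ with $x\pre y$ in the branch. A tableau
is closed if each of its branches is. A tableau \emph{for a formula $\theta$} is
a tableau for $B_\theta=\langle\{\F\theta:c_0\},\{c_0\pre c_0\}\rangle$.
\end{defi}

Written out for the six rows, the two schemes are exactly the twelve rules of
\cite{DP18}. That paper also asks that distinct two-letter labels of a branch
share no letter (its conditions Contra and Freshness). This is automatic in a
tableau for a formula, since two-letter labels are only ever made from fresh
letters. The two notions of proof are therefore identical.

\section{Soundness \& Completeness}\label{sec:main}

Soundness is proved by the usual argument, as in \cite{DP18}.

\begin{thm}[Soundness]\label{thm:sound}
A formula that has a closed tableau is valid.
\end{thm}

\begin{proof}
A \emph{realization} of a branch $B$ in a model is a map
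$\real{\cdot}:\D(B)\to X$ such that $\real{yz}=\real{y}\comp\real{z}$ for each
two-letter label $yz$, $\real{x}\pre\real{y}$ for each constraint $x\pre y$, and
$\sigma$ holds at $\real{x}$ for each entry $\sigma:x$. Such a map preserves the
preorder of $B$, and so carries $\alpha$-pairs at $x$ to $\alpha$-pairs at
$\real{x}$. By \eqref{eq:every}, it realizes one of the children in any
application of $\langle\bar\alpha\rangle$. It extends to the child in any
application of $\langle\alpha\rangle$, by sending the new labels to the
witnesses given by \eqref{eq:some}.

If $\theta$ fails at $H$ in some model, then $c_0\mapsto H$ realizes $B_\theta$,
so every tableau for $\theta$ has a realized branch. Satisfaction is preserved
upwards along $\pre$: by definition for atoms and constants, by induction for
$\wedge$ and $\vee$, and by transitivity for the other connectives. Hence a
realized branch is not closed.
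\end{proof}

We turn to completeness. Fix a formula $\theta$ that has no closed tableau, and
let $n$ be the number of its subformulae. Call a branch \emph{live} if it is an
extension of $B_\theta$ and has no closed tableau. Then $B_\theta$ is live, no
live branch is closed, and only subformulae of $\theta$ occur in live branches.

\begin{lem}\label{lem:live}
Every application of a rule to a live branch has a live child.
\end{lem}

\begin{proof}
A rule, including its freshness condition, concerns only the branch to which it
is applied. So closed tableaux for all the children would concatenate to a
closed tableau for the parent.
\end{proof}

\begin{defi}[Types and stable labels]
The \emph{type} of a label $x\in\D(B)$ in a live branch $B$ is
\[
 t_B(x)=\{\sigma \mid B \text{ has an entry } \sigma:w
          \text{ with } w\pre_\sigma x \text{ in } B\}.
\]
The label $x$ is \emph{stable} in $B$ if $t_{B'}(x)=t_B(x)$ for every live
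extension $B'$ of $B$.
\end{defi}

Since $B$ is not closed, a type never contains $\F\top$ or $\T\bot$, nor both
$\T\varphi$ and $\F\varphi$. So a type has at most $n$ elements, and there are
at most $3^n$ types. On passing to a live extension, types can only grow, and a
stable label remains stable with the same type.

\begin{lem}[Stabilization]\label{lem:stable}
Every live branch $B$ has a live extension in which all labels of $\D(B)$ are
stable.
\end{lem}

\begin{proof}
Choose a live extension $B'$ of $B$ that maximizes the integer
$\sum_{x\in\D(B)}|t_{B'}(x)|$, which is at most $n\,|\D(B)|$. In a live
extension of $B'$ no summand can decrease, so by maximality none can increase.
\end{proof}

We now build the countermodel. For types $a$ and $b$, write $a\sqsubseteq b$ if
every $\T\varphi$ in $a$ is in $b$ and every $\F\varphi$ in $b$ is in $a$. This
is a preorder and, by transitivity in $B$,
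\begin{equation}\label{eq:mono}
 x\pre y \text{ in } B \quad\text{implies}\quad t_B(x)\sqsubseteq t_B(y).
\end{equation}

\begin{defi}[The model $\mathcal{M}_\theta$]\label{def:counter}
With $B$ ranging over all live branches, let
\begin{align*}
 W&=\{\,t_B(x)\mid x \text{ is stable in } B\,\},\\
 R&=\{\,(t_B(y),t_B(z),t_B(yz))\mid y,\ z \text{ and } yz
       \text{ are stable in } B\,\}\ \subseteq\ W^3.
\end{align*}
The graph $\mathcal{G}$ is the disjoint union of an isolated vertex $s_a$ for
each $a\in W$ and an edge $e_r$, from a vertex $u_r$ to a different vertex
$v_r$, for each $r\in R$. All edges belong to $\mathcal{E}$. Regard each vertex,
and each edge with its two ends, as a subgraph, and let $X$ be the set of these
subgraphs. Define $\tau:X\to W$ by
\[
 \tau(s_a)=a, \qquad (\tau(u_r),\tau(v_r),\tau(e_r))=r.
\]
Finally, put $H\pre K$ iff $\tau(H)\sqsubseteq\tau(K)$, and
$\mathcal{V}(p)=\{H\in X\mid \T p\in\tau(H)\}$.
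\end{defi}

\begin{lem}\label{lem:model}
$\mathcal{M}_\theta=(\mathcal{G},\mathcal{E},X,\pre,\mathcal{V})$ is a layered
graph model. The defined compositions of members of $X$ are exactly
$u_r\comp v_r=e_r$, for $r\in R$.
\end{lem}

\begin{proof}
Clearly $\pre$ is a preorder, each $\mathcal{V}(p)$ is upward closed, and
$u_r\comp v_r=e_r$. Let $H,K$ be any subgraphs with $H\comp K$ defined. They are
disjoint, and for some $r$ the vertex $u_r$ lies in $H$ and $v_r$ lies in $K$.
Suppose that $H,K\in X$, or that $H\comp K\in X$. As members of $X$ are
connected, $H$ and $K$ then both lie inside the component $e_r$. So $H=u_r$,
$K=v_r$ and $H\comp K=e_r$, and all three belong to $X$. This proves both
admissibility and the second claim.
\end{proof}

\begin{lem}[Truth]\label{lem:truth}
For every $H\in X$, each $\sigma\in\tau(H)$ holds at $H$ in
$\mathcal{M}_\theta$.
\end{lem}

\begin{proof}
We use induction on the formula in $\sigma$, for both signs and all $H$ at once.
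Choose a live branch $B$ and a label $x$, stable in $B$, with $t_B(x)=\tau(H)$.
Choose an entry $\sigma:w$ of $B$ with $w\pre_\sigma x$.

\smallskip\noindent\emph{Atoms and constants.}
If $\sigma=\T p$, then $H\in\mathcal{V}(p)$. If $\sigma=\F p$, then
$\T p\notin\tau(H)$, so $H\notin\mathcal{V}(p)$. The signed formulae $\T\top$
and $\F\bot$ hold everywhere, while $\F\top$ and $\T\bot$ belong to no type.

\smallskip\noindent\emph{Case $\sigma=\alpha$ or $\sigma=\bar\alpha$, in rows 1--2.}
Apply the rule for $\sigma:w$, and let $B'$ be a live child
(Lemma~\ref{lem:live}). The signed formulae added by the rule have the sign of
$\sigma$ and the label $w$, so they belong to $t_{B'}(x)$, which is $\tau(H)$ by
stability. By induction they hold at $H$. Hence so does $\sigma$, by
\eqref{eq:some} or \eqref{eq:every}.

\smallskip\noindent\emph{Case $\sigma=\alpha$, in rows 3--6.}
Apply $\langle\alpha\rangle$ to $\alpha:w$. This adds entries $\alpha_1:x_1$ and
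$\alpha_2:x_2$, with anchor $x_0\pre_\alpha w$. By Lemmas~\ref{lem:live}
and~\ref{lem:stable}, the child has a live extension $B'$ in which the labels
just introduced are stable. Send these labels to members of $X$ of the same
types, as follows. In row~3, send $y$ to $s_a$, where $a=t_{B'}(y)\in W$. In
rows 4--6, send $y,z,yz$ to $u_r,v_r,e_r$, where $r\in R$ is the triple of their
types in $B'$. Let $H_0,H_1,H_2$ be the images of $x_0,x_1,x_2$.

In $B'$ we have $x_0\pre_\alpha w\pre_\alpha x$, and $t_{B'}(x)=\tau(H)$ by
stability. So $H_0\pre_\alpha H$ by \eqref{eq:mono}, and $(H_1,H_2)$ is an
$\alpha$-pair at $H$. For $i=1,2$ we have $\alpha_i\in t_{B'}(x_i)=\tau(H_i)$,
so $\alpha_i$ holds at $H_i$ by induction. By \eqref{eq:some}, $\alpha$ holds at
$H$.

\smallskip\noindent\emph{Case $\sigma=\bar\alpha$, in rows 3--6.}
Let $(H_1,H_2)$ be any $\alpha$-pair at $H$, with anchor $H_0$. Then
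$H\pre_{\bar\alpha}H_0$, so $\bar\alpha\in\tau(H_0)$ by the definition of
$\sqsubseteq$. In row~3 we have $H_0=H_1=H_2$, and we choose a live branch $B'$
with a stable label $y$ of type $\tau(H_0)$. In rows 4--6, Lemma~\ref{lem:model}
shows that the pair arises from a composition $u_r\comp v_r=e_r$, and we choose
a live branch $B'$ with stable labels $y,z,yz$ whose triple of types is $r$. In
either case the row specifies stable labels $x_0,x_1,x_2$ of $B'$ with
$t_{B'}(x_i)=\tau(H_i)$ for $i=0,1,2$.

Since $\bar\alpha\in t_{B'}(x_0)$, the branch $B'$ has an entry $\bar\alpha:w'$
with $x_0\pre_\alpha w'$. So $(x_1,x_2)$ is an $\alpha$-pair at $w'$, and
$\langle\bar\alpha\rangle$ applies to it. By Lemma~\ref{lem:live}, some live
child has an entry $\bar\alpha_i:x_i$ with $i\in\{1,2\}$. As $x_i$ is stable in
$B'$, it follows that $\bar\alpha_i\in t_{B'}(x_i)=\tau(H_i)$, so $\bar\alpha_i$
holds at $H_i$ by induction. By \eqref{eq:every}, $\bar\alpha$ holds at $H$.
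\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
Every valid formula has a closed tableau. More precisely, a formula $\theta$
with $n$ subformulae and no closed tableau fails in a layered graph model whose
graph has at most $3^n+2\cdot 27^n$ vertices.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:stable}, $c_0$ is stable in some live extension of $B_\theta$.
Its type $a$ there belongs to $W$ and contains $\F\theta$. By
Lemma~\ref{lem:truth}, $\theta$ fails at $s_a$ in $\mathcal{M}_\theta$. The
graph has $|W|+2|R|$ vertices, with $|W|\leq 3^n$ and $|R|\leq|W|^3$.
\end{proof}

\section{Decidability}\label{sec:dec}

The size bound gives a direct proof of a further result of \cite{DP18}.

\begin{cor}[Decidability]
Validity in layered graph models, equivalently the existence of a closed
tableau, is decidable. A finite countermodel to an invalid formula can be
computed.
\end{cor}

\begin{proof}
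By Theorems~\ref{thm:sound} and~\ref{thm:complete}, a formula $\theta$ with $n$
subformulae is invalid iff it fails in a model with at most $3^n+2\cdot 27^n$
vertices. Up to isomorphism, and ignoring atoms that do not occur in $\theta$,
there are finitely many such models. List them and evaluate $\theta$ in each.
\end{proof}

We make no claim of efficiency. An exponential-time procedure for the
non-associative Lambek calculus with intuitionistic connectives is given by
P{\l}aczek \cite{Pla25}.

\section{Conclusions \& Further Work}\label{sec:conc}

The completeness of the tableaux system for ILGL rests on two features. The
rules introduce only subformulae, so types stabilize. A scaffold imposes no law
connecting different compositions, or connecting composition with the order, so
pieces taken from different branches can be placed side by side. The second
feature is lost when composition is associative. Indeed, no construction of this
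kind, with a computable size bound, can exist for BI, which is undecidable
\cite{GJKR26}.

Like the proof of Docherty and Pym, ours uses the freedom to choose the
preorder. It does not address completeness when the order must be subgraph
inclusion, or for the classical logic of \cite{CMP14}. For those questions one
would have to realize the relations between types inside the graphs themselves.

\end{document}
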